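# Parikh Equivalent Deterministic Automata over Arbitrary Alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a polynomial and for all $n$ and $m$, the cost of converting $n$-state one-way nondeterministic automata over $m$ letters into Parikh equivalent one-way deterministic automata. Let $\mu=\min\{n,\log m\}$ and let $\kappa$ be the inverse of the factorial. The logarithm of the cost is $\Theta(\sqrt{n\log n}+\mu\,\kappa(n/\mu))$. If no accepted word is unary, it is $\Theta(\log n+\mu\,\kappa(n/\mu))$.

For every fixed alphabet the nonunary cost is $n^{2+o(1)}$, as is the cost of the conversion into two-way deterministic automata. The previous exponents were cubic in $m$. Over arbitrary alphabets, $n^{O(\log\log n)}$ two-way states suffice. For grammars in Chomsky normal form with $h$ variables, we obtain the tight one-way and two-way bounds $2^{O(h^2)}$ and $2^{O(h)}$ with constants independent of the alphabet.

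**Keywords:** finite automaton, context-free grammar, Parikh equivalence, state complexity, alphabet size

## 1 Introduction

Two languages are Parikh equivalent if they coincide once the order of the letters in each word is forgotten [7]. Lavado, Pighizzini and Seki [5] studied determinization under this equivalence. Over a fixed alphabet, they converted each $n$-state one-way nondeterministic automaton (1NFA) into a Parikh equivalent one-way deterministic automaton (1DFA) with $e^{O(\sqrt{n\ln n})}$ states. This matches Chrobak's unary lower bound [1]. They also showed that polynomially many states suffice if no accepted word is unary, or if the target is a two-way deterministic automaton (2DFA).

Their construction starts from the semilinear representation of Kopczyński and To [4], which is expensive. Over $m$ letters the nonunary bound is $O(n^{3m^3+6m^2})$, already $O(n^{48})$ for two letters. They give the lower bound $n$ and ask whether the upper bound can be reduced. We know of no later improvement. We address the following question.

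> *What does determinization under Parikh equivalence cost, as a function of both the number of states and the number of letters?*

Our first result gives the one-way cost up to a polynomial, for all $n$ and $m$ (Theorems 3.4 and 3.5). In particular:

- The nonunary cost is polynomial in $n$ exactly when $m=(\log n)^{O(1)}$. For $m=n$ it is $n^{\Theta(\log n/\log\log n)}$.
- The bound $e^{O(\sqrt{n\ln n})}$ holds exactly when $\log m=O(\sqrt{n/\log n}\,\log\log n)$.
- For $m=2^{\Omega(n)}$ the cost is $2^{\Theta(n)}$, as for ordinary determinization.

Our second result identifies the degree of the polynomial. For every fixed $m\ge2$, the nonunary cost lies between $\Omega(n^2/\log n)$ and $n^2(\log n)^{O(m)}$ (Theorem 3.7). Consequently, the general one-way cost is within a constant factor of the unary cost, and the two-way cost is $n^{2+o(1)}$.

We then consider grammars in Chomsky normal form with $h$ variables. The bounds of [5] are $2^{O(h^2+hm^4)}$ for 1DFAs and $2^{O(hm^4)}$ for 2DFAs. We remove the dependence on $m$ from both (Theorems 4.2 and 5.4).

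Finally, over any alphabet, an $n$-state 1NFA has a Parikh equivalent 2DFA with $n^{O(\log\log n)}$ states (Theorem 5.3). For ordinary equivalence, a recent preprint [6] proves an exponential lower bound.

From [5] we take the separation of unary and nonunary words, the idea of recording a choice in the order of letters, and a cyclic shift that makes words self-delimiting. There the choice is made once, at the start of the input. We record choices all along the computation and use no semilinear representation. Other borrowed ideas are credited where they occur.

## 2 Preliminaries

Logarithms are binary unless written $\ln$, and $[k]=\{1,\dots,k\}$. For $x\ge1$ put
$$\kappa(x)=\max\{k\ge1: k!\le x\}.$$
Then $\kappa(2x)\le\kappa(x)+1$, and $\kappa(x)=\Theta(\log x/\log\log x)$ as $x\to\infty$.

The alphabet $\Sigma$ has $m$ letters and is linearly ordered. The *Parikh image* $\psi(w)\in\mathbb N^\Sigma$ counts the occurrences $|w|_a$ of each letter $a$ in $w$. Two devices are *Parikh equivalent* if their languages have the same image. We write $\mathbf 1_a=\psi(a)$, $|v|=\sum_a v[a]$, and $\preceq$ for the componentwise order. A word or vector is *unary* if it involves at most one letter.

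The *excess* of $v$, or of a word with image $v$, is $|v|-\max_a v[a]$. A *run* of a word is a maximal nonempty unary factor. A word of excess $E$ has at most $2E+1$ runs. A *pair* consists of two different letters. From a word of excess at least $2r$ one can extract $r$ disjoint pairs of occurrences, because the occurrences left over by a maximal family of pairs are all of one letter.

Deterministic automata may be partial. An automaton *dies* when its next transition is undefined. Two-way automata have endmarkers.

Throughout, $A$ is a 1NFA with a set $Q$ of $n\ge2$ states and initial state $q_0$. Let $P(p,q)$ be the set of images of labels of paths from $p$ to $q$. An automaton $B$ *covers* a set $X$ of vectors if
$$X\subseteq\psi(L(B))\subseteq\psi(L(A)).$$

Let $D^*(n,m)$ be the least number of states that suffices for a Parikh equivalent 1DFA of every 1NFA with at most $n$ states over $m$ letters. Define $D(n,m)$ in the same way for 1NFAs that accept no unary word. Put $U(n)=D^*(n,1)$.

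**Theorem 2.1** ([1]). *We have $U(n)=e^{\Theta(\sqrt{n\ln n})}$. Converting unary $n$-state 1NFAs into equivalent 2DFAs costs $\Theta(n^2)$ states.*

### 2.1 Preliminary constructions

We use two simple observations. First, suppose each language $L\cap a^*$ has a 1DFA with at most $u$ states. Branching on the first letter gives a 1DFA with $1+mu$ states for the unary words of $L$.

Second, interchangeable letters can be merged. Suppose $L=\varphi^{-1}(L')$ for a letter-to-letter morphism $\varphi$, and $L''$ is Parikh equivalent to $L'$. Then $\varphi^{-1}(L'')$ is Parikh equivalent to $L$. Applying $\varphi^{-1}$ adds no states to a 1DFA or 2DFA. Hence, for unrestricted upper bounds, we may assume $m\le2^{n^2}$ for 1NFAs. For grammars in Chomsky normal form with $h$ variables we may assume $m\le2^h$.

The next lemma adapts the usual pumping argument for unary automata. Given a threshold $T$, call $a$ *large* in $v$ if $v[a]\ge T$. Given positive integers $\gamma(a)$, the *class* $[v]_\gamma$ consists of the vectors $w$ such that

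- $w[a]=v[a]$ if $a$ is not large in $v$;
- $w[a]\ge T$ and $w[a]\equiv v[a]\pmod{\gamma(a)}$ if $a$ is large in $v$.

A 1DFA can track the class of its input with one counter per letter, with values below $T+\gamma(a)$.

**Lemma 2.2.** *Consider a path from $p$ to $q$ whose label has image $v$ and at most $s$ runs. Put $T=(s+1)n^2$. There are integers $c_a\in[n]$, one for each large letter $a$, and a path from $p$ to $q$ with image $v'$, obtained by shortening runs of large letters, such that:*

1. *for every large $a$, we have $v'[a]<T$ and $v'[a]\equiv v[a]\pmod{c_a}$;*
2. *the new path consists of segments with unary labels, at most $s$ of them plus one per large letter;*
3. *for every large $a$, some segment ends in a state on a closed path labelled $a^{c_a}$.*

*In particular, $[v]_\gamma\subseteq P(p,q)$ whenever $\gamma(a)=c_a$ for all large $a$.*

*Proof.* Cut the path into its runs, and let $a$ be large. Some run of $a$ is longer than $n$, so it contains a closed path of some length $c_a\le n$. Cut this run once more, at a state of the closed path. There are now at most $s+1$ segments labelled by powers of $a$.

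A segment of length at least $nc_a$ visits some state at two positions congruent modulo $c_a$. Delete the part between them, and repeat. In the end every such segment is shorter than $n^2$ and has kept its endpoints. Do this for each large letter. The last assertion follows by inserting copies of the closed paths. ∎

We can now handle words consisting almost entirely of one letter.

**Lemma 2.3.** *Let $\mathcal U$ be a set of vectors, closed downward under $\preceq$, with $|u|\le E$ for all $u\in\mathcal U$, where $E\ge1$. There is a 1DFA with $O(m|\mathcal U|En^2)$ states that covers the vectors of $\psi(L(A))$ of the form*
$$x\mathbf 1_a+u,\qquad x\ge1,\quad u\in\mathcal U\setminus\{0\},\quad u[a]=0.$$
*It survives only on words $a^iya^j$ with $a$ the first letter, $y$ free of $a$, and, for the maximal such $i$, $i=O(En^2)$.*

*Proof.* Let $T=(2E+2)n^2$. The automaton first reads $a^iy$, with $1\le i\le T+n$, $y$ free of $a$, and $\psi(y)\in\mathcal U$. It stores $(a,i,\psi(y))$. Such a state is final if the vector read belongs to $\psi(L(A))$.

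If $y\ne\varepsilon$ and $i>T$, it may go on to read $a^j$. It then stores $a$, $\psi(y)$, $c=i-T$ and $(i+j)\bmod c$. Such a state is final if $\psi(L(A))$ contains every vector $x\mathbf 1_a+\psi(y)$ with $x\ge T$ and $x\equiv i+j\pmod c$.

The size is as claimed, and all accepted words have images in $\psi(L(A))$. Conversely, take a vector as in the statement and a word $y$ with image $u$. If $x\le T+n$, then $a^xy$ is accepted. Otherwise apply Lemma 2.2 with $s=2E+1$ to an accepting path. Only $a$ is large, and $a^{T+c_a}ya^{x-T-c_a}$ is accepted. ∎

## 3 From 1NFAs to Parikh equivalent 1DFAs

An example shows the resource that we exploit.

**Example 3.1.** Let $L=abc\,(L_1\cup\dots\cup L_6)$, where each $L_j$ has an $n$-state 1DFA. Assign a different permutation of $abc$ to each $j$. A 1DFA can read a permutation and then run the corresponding automaton. It is Parikh equivalent to $L$ and has only $6n+O(1)$ states.

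In general, $k$ different letters can convey one of $k!$ choices. The price is a factor of about $m^k$ in size, for remembering which letters were used. We show that this trade-off can always be achieved, and that it is essentially optimal.

### 3.1 The upper bound

**Theorem 3.2.** *For every $t\in[n]$, the nonunary vectors of $\psi(L(A))$ are covered by a 1DFA with*
$$2^{\lceil n/t\rceil}\,m^{O(\kappa(t))}\,n^{O(1)}$$
*states. The implied constants are absolute.*

*Proof.* Partition $Q$ into groups $Q_1,\dots,Q_t$ of size at most $\lceil n/t\rceil$. Put
$$k=\kappa(t)+1,\quad r=\lceil\log t\rceil+1,\quad \sigma=k+6,\quad E=2r+6,\quad s=4E+2,\quad T=(s+1)n^2.$$
Then $k!\ge t$ and $2^r\ge t$, and $k,r,\sigma,E,s$ are all $O(\log n)$.

Call a word *rich* if it has at least $\sigma$ different letters or excess at least $E$. The images of nonunary accepted words that are not rich are covered by Lemma 2.3. For $\mathcal U$ take the vectors with at most $\sigma$ nonzero components and sum at most $E$. This costs $m^{O(k)}n^{O(1)}$ states. By the product construction, it remains to cover the images of rich accepted words.

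*Blocks.* From a rich word, repeatedly cut off the shortest rich prefix. When the remainder is no longer rich, attach it to the last prefix. Call the resulting factors *blocks*.

Each prefix that was cut off, and also the remainder, has at most $\sigma$ different letters and excess at most $E$. So each block is rich, has at most $s$ runs, and has its image in the following downward closed set:
$$\mathcal V=\{v:\ v\text{ has at most }2\sigma\text{ nonzero components, and all but the two largest sum to at most }2E\}.$$
A vector of $\mathcal V$ has at most two large letters.

*Code words.* A pair, written in increasing or decreasing order, carries one bit. A *header* is a pair followed either by $k$ different letters or by $r$ pairs, according to the bit of the first pair. The relative order of the $k$ letters, or the $r$ bits, encodes a *message* $j\in[t]$. Fix the encoding so that every message is attainable in both cases.

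A *frame* is a nonempty nondecreasing word followed by one letter smaller than its last letter. Thus a frame ends at its first descent. Every nonunary vector is the image of a frame: sort the letters and move the first one to the end. This is the cyclic shift of [5].

A *code word* is a word $z=z_0z_1z_2$ with $\psi(z)\in\mathcal V$, where $z_0$ is a header, $z_1$ and $z_2$ are frames, and $|z_1|\le2n+2$. Its *moduli* are $\gamma(a)=\max\{1,|z_1|_a\}$. The end of each of the three parts is recognizable from left to right.

**Claim.** *If a block with image $v$ labels a path from $p$ to $q$, then for every $j\in[t]$ there is a code word with image $v$ and message $j$ whose moduli satisfy $[v]_\gamma\subseteq P(p,q)$.*

Since the block is rich, we can extract from it the letters of a header and two further pairs. No letter is used more than $r+3$ times in doing so. Arrange the header to carry $j$.

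Take the numbers $c_a$ from Lemma 2.2. To the first of the two further pairs, add copies of each large letter $a$ until it occurs there exactly $c_a$ times. Enough copies remain, since $T\ge n+r+3$. Arrange these letters as the frame $z_1$. The remaining letters include the second pair, so they can be arranged as a frame $z_2$. Lemma 2.2 now gives the claim.

*The automaton.* Our 1DFA reads a sequence of code words. Between code words it stores a subset $S$ of one group, initially $\{q_0\}$. While reading $z$, it computes the message $j$, the moduli $\gamma$, and the class $[\psi(z)]_\gamma$. The moduli are known before any count reaches $T$. At the end of $z$ it replaces $S$ by
$$\{q\in Q_j:\ [\psi(z)]_\gamma\subseteq P(p,q)\text{ for some }p\in S\}.$$
It accepts if it is between code words and $S$ contains a final state.

By induction, every state in $S$ is reached in $A$ by a word with the same image as the input read so far. Conversely, cut a rich accepted word into blocks and fix an accepting path. Replace each block by the code word of the claim, with the message naming the group in which its subpath ends. The successive sets $S$ then contain the successive endpoints, so the new word is accepted.

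*Size.* There are at most $t2^{\lceil n/t\rceil}$ sets $S$. Parsing and decoding require $O(k)$ stored letters and $O(\log n)$ further bits. The image of $z_1$ and the vector of counters belong to $\mathcal V$ and have components at most $M=T+2n+2$.

To specify such a vector, list its letters, give two exceptional components, and give the others, whose sum is at most $2E$. Hence there are at most
$$(m+1)^{2\sigma}(2\sigma)^2(M+1)^2\,2^{2E+2\sigma}=m^{O(k)}n^{O(1)}$$
such vectors. The bound follows. ∎

### 3.2 The lower bound

On words of length $k$, a Parikh equivalent 1DFA can choose among only $k!$ reading orders. We construct a language that is hard in all of them. The argument follows the one-way communication bound for the index function, and the use of pointer functions against read-once branching programs (see [11]). We share the pointer among the letters so that no half of the word reveals it.

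**Lemma 3.3.** *Let $k\ge2$ and $\lambda\ge64\log k$ be even integers. There is a 1NFA with at most $\lambda k^{6k}$ states, over at most $2^{3\lambda}$ letters, that accepts no unary word and for which every Parikh equivalent 1DFA has at least $2^{k\lambda/8}$ states.*

*Proof.* Put
$$b=4k^2,\qquad d=k\lambda,\qquad J=\lambda b^{k/2},\qquad K=\lceil J/(4\,k!)\rceil.$$
Note that $2^{d/8}\ge k^{8k}$. Also $K\ge d/2$, since $b^{k/2}=(2k)^k\ge2k\cdot k!$.

An *index* is an element $(j,\mathbf s)$ of $[\lambda]\times[b]^k$. To each index we assign a linear form $f_{j,\mathbf s}$ in $\mathbf x=(x_1,\dots,x_k)\in(\mathbb F_2^\lambda)^k$. For a set $I\subseteq[k]$ of size $k/2$, exactly $J$ indices extend a given $\mathbf s_I$. We require the following property.

> $(*)$ For all such $I$ and $\mathbf s_I$, any $K$ of the $J$ corresponding forms, restricted to the variables $\mathbf x_I$, have rank greater than $d/4$.

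Choose the forms independently and uniformly. Consider $K$ given restrictions, which are forms on a space of dimension $d/2$. If their rank is at most $d/4$, then at least $K/2$ of them lie in the span of their predecessors, and that span has dimension at most $d/4$. This has probability at most $2^K2^{-dK/8}$.

There are at most $(4k)^k$ choices of $(I,\mathbf s_I)$, and $\binom JK\le(11\,k!)^K$. So $(*)$ fails with probability at most
$$(4k)^k\bigl(22\,k!\,2^{-d/8}\bigr)^K<1,$$
where we used $22\,k!\,(4k)^k\le22k^{4k}<k^{8k}$. Fix forms satisfying $(*)$.

*The language.* The alphabet is $[k]\times[b]\times\mathbb F_2^\lambda\times\mathbb F_2^\lambda$, of size $4k^34^\lambda\le2^{3\lambda}$. Let $L$ consist of the words
$$(1,s_1,z_1,x_1)(2,s_2,z_2,x_2)\cdots(k,s_k,z_k,x_k)\tag{1}$$
such that, for some $j\in[\lambda]$,
$$(z_1+\dots+z_k)[j]=1\quad\text{and}\quad f_{j,\mathbf s}(\mathbf x)=0.$$
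A 1NFA guesses $(j,\mathbf s)$, checks each $s_i$ when it is read, and stores the position and two parity bits. It needs at most $4k\lambda b^k\le\lambda k^{6k}$ states.

*The bound.* Let $B$ be a Parikh equivalent 1DFA. Each letter carries its position, so $B$ accepts some permutation of a word (1) if and only if that word belongs to $L$.

Choose $j$, $\mathbf s$ and $\mathbf x$ uniformly and independently. Choose $z_1,\dots,z_k$ uniformly subject to their sum being the $j$th unit vector. The word (1) then belongs to $L$ exactly when $f_{j,\mathbf s}(\mathbf x)=0$, which has probability at least $1/2$. Hence, for some fixed order of the $k$ positions, $B$ accepts the reordered word with probability at least $1/(2\,k!)$.

Let $I$ consist of the first $k/2$ positions in this order. Fix $\mathbf s_I$ and $\mathbf z_I$ so that the conditional acceptance probability is still at least $1/(2\,k!)$. The tuple $\mathbf z_I$ is independent of $(j,\mathbf s,\mathbf x)$. After conditioning, therefore, the index is uniform among $J$ possibilities, and $\mathbf x_I$ is uniform and independent of it.

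The state of $B$ after $k/2$ letters is now a partial function $\varphi(\mathbf x_I)$. Call an index *frozen* at a state $q$ if the restriction of its form is constant on $\varphi^{-1}(q)$.

Whenever $B$ accepts, the chosen index is frozen at $\varphi(\mathbf x_I)$. Otherwise we could change $\mathbf x_I$ so as to keep the state and make $f_{j,\mathbf s}(\mathbf x)=1$. Then $B$ would accept a permutation of a word (1) outside $L$.

The expected fraction of frozen indices is thus at least $1/(2\,k!)$. So, with probability at least $1/(4\,k!)$ over $\mathbf x_I$, at least $K$ indices are frozen at $\varphi(\mathbf x_I)$. By $(*)$, each state with $K$ frozen indices is reached with probability at most $2^{-d/4}$. The number of states is therefore at least $2^{d/4}/(4\,k!)\ge2^{d/8}$. ∎

The two bounds meet over the whole range.

**Theorem 3.4.** *For all $n\ge3$ and $m\ge2$, with $\mu=\min\{n,\log m\}$ and with absolute constants,*
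$$\log D(n,m)=\Theta\bigl(\log n+\mu\,\kappa(n/\mu)\bigr).$$

*Proof.* If $\log m>n$, the subset construction gives the upper bound. Otherwise apply Theorem 3.2 with $t=\lceil n/\mu\rceil$.

For the lower bound, the language $\{a^{n-2}b\}$ gives $D(n,m)\ge n$. Let $k\ge2$ be the largest even integer with $k^{6k}\le2^{12}n/\mu$. Then $\kappa(n/\mu)=O(k)$ and $k\log k=O(\log n)$. Let $\lambda\ge0$ be the largest even integer not exceeding $\mu/2^{12}$.

If $\lambda<64\log k$, then $\mu=O(\log k)$. Hence $\mu\kappa(n/\mu)=O(\log n)$, and the bound $n$ suffices. Otherwise $\lambda=\Omega(\mu)$, and the automaton of Lemma 3.3 has at most $n$ states and at most $m$ letters. It gives $\log D(n,m)\ge k\lambda/8=\Omega(\mu\kappa(n/\mu))$. ∎

**Theorem 3.5.** *Under the same hypotheses,*
$$\log D^*(n,m)=\Theta\bigl(\sqrt{n\log n}+\mu\,\kappa(n/\mu)\bigr).$$

*Proof.* The lower bound follows from Theorems 2.1 and 3.4. For $\log m>n$, use the subset construction. Otherwise take the product of the automaton of Theorem 3.2, for $t=\lceil n/\mu\rceil$, with a 1DFA of size $1+mU(n)$ for the unary accepted words. ∎

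The consequences listed in the introduction follow, since $\kappa(n/\mu)=\Theta(\log n/\log\log n)$ for $\mu\le n^{2/3}$.

### 3.3 Fixed alphabets

To reach the exponent 2, we need a description of near-quadratic size for the lengths of all walks in a graph. The next lemma combines short cycles, as in [1], with the hitting sets for long paths of Ullman and Yannakakis [10].

**Lemma 3.6.** *For every directed graph with $N\ge2$ vertices there are:*

- *integer weights $\omega(g)\ge1$ on the vertices, with $\sum_g\omega(g)=O(N\log^2N)$;*
- *numbers $c(g)\le\omega(g)$, each either $0$ or the length of a cycle through $g$;*
- *sets $\mathrm{In}(p,g)\subseteq[0,N\omega(g)]$ and $\mathrm{Out}(g,q)\subseteq[0,N]$ of lengths of walks from $p$ to $g$ and from $g$ to $q$, each with at most $3\omega(g)$ elements,*

*such that the length of any walk from $p$ to $q$ equals $x+jc(g)+y$ for some $g$, some $x\in\mathrm{In}(p,g)$, some $y\in\mathrm{Out}(g,q)$ and some $j\ge0$.*

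*Proof.* For each $p,q$ and each length at most $N$, fix one walk from $p$ to $q$ of that length, if there is one. If this walk is a simple path, its *core* is its vertex set. Otherwise its core is the vertex set of a cycle contained in it. There are at most $2N^3$ cores.

For each $i$ with $2^i\le N$, sample $\lceil(N/2^i)\ln(4N^3)\rceil$ vertices at random. With positive probability the sample meets every core of size at least $2^i$. Fix such a sample $H_i$. Let $\omega(g)=2^{i+1}$ for the largest $i$ with $g\in H_i$, and let $\omega(g)=1$ if there is no such $i$. The total weight is $O(N\log^2N)$, and every core $C$ contains a vertex of weight at least $|C|$.

Let $c(g)$ be the length of a shortest cycle through $g$ if that length is at most $\omega(g)$, and $0$ otherwise. Put into $\mathrm{In}(p,g)$ all lengths at most $\omega(g)$ of walks from $p$ to $g$. If $c(g)>0$, add the least walk length in each attainable residue class modulo $c(g)$. These least lengths are below $Nc(g)$, by the deletion argument of Lemma 2.2. Define $\mathrm{Out}(g,q)$ in the same way, but discard lengths above $N$.

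Given a walk of length $l$, replace its last $\min\{l,N\}$ steps by the fixed walk with the same ends and length. Choose $g$ in its core $C$ with $\omega(g)\ge|C|$, and cut there.

If the fixed walk is a simple path, it is the whole walk, and both parts have length at most $\omega(g)$. Otherwise $c(g)>0$, and the second part has length at most $N$. Replace the length of each part by the least walk length in its residue class modulo $c(g)$. ∎

**Theorem 3.7.** *For every fixed $m\ge2$,*
$$\Omega(n^2/\log n)\le D(n,m)\le O(n^2\log^{3m+3}n),$$
$$U(n)\le D^*(n,m)\le mU(n)+O(n^2\log^{3m+3}n).$$
*More precisely, for every $A$, a 1DFA with $O(n^2\log^{3m+3}n)$ states covers the nonunary vectors of $\psi(L(A))$.*

*Proof.* For the lower bound on $D$, let $\nu=\lfloor(n-1)/2\rfloor$. For any $X\subseteq[\nu]^2$, the language $\{a^ib^j:(i,j)\in X\}$ has a 1NFA with $2\nu+1$ states, consisting of an $a$-path, a $b$-path and transitions between them. These languages have $2^{\nu^2}$ different images. At most $(s+1)^{2s}2^s$ binary languages have 1DFAs with $s$ states. Hence some of these images require $s=\Omega(n^2/\log n)$.

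For the upper bound, constants may depend on $m$, and we assume that $n$ is large. Put $\ell=\lceil3\log n\rceil$ and $R=4\ell+4$. A word is *mixed* if two different letters occur in it at least $R$ times each. It is a *piece* if at most one letter occurs more than $R$ times.

Lemma 2.3, with $\mathcal U=\{0,\dots,R\}^\Sigma$, gives a 1DFA $B_1$ with $O(n^2R^{m+1})$ states that covers the images of the nonunary accepted words that are not mixed. We construct $B_2$ for the mixed ones. Cutting off shortest mixed prefixes factors a mixed word into blocks $ww'$, where $w$ is a mixed piece and $w'$ is a possibly empty piece.

*Graphs for pieces.* For each letter $a$, let $G_a$ have vertex set $Q\times\{0,\dots,R\}^\Sigma$, of size $N=n(R+1)^m$. A transition from $p$ to $q$ on $b$ gives the edges
$$(p,u)\to(q,u+\mathbf 1_b)\ \text{ if }u[b]<R,\qquad (p,u)\to(q,u)\ \text{ if }b=a\text{ and }u[a]=R.$$
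Each walk projects to a path of $A$, whose image is determined by the ends and the length of the walk. Cycles use only the letter $a$ and only vertices with $u[a]=R$. A path from $p$ to $q$ labelled by a piece lifts, for a suitable $a$, to a walk of $G_a$ from $(p,0)$ to some $(q,u)$.

Regard these graphs as disjoint and apply Lemma 3.6 to each.

- An *entry* of $p\in Q$ is a couple $(g,v)$, where $v$ is the image of a walk from $(p,0)$ to $g$ with length in $\mathrm{In}((p,0),g)$.
- An *exit* of $g$ is a couple $(q,v)$, where $v$ is the image of a walk from $g$ to some $(q,u)$ with length in $\mathrm{Out}(g,(q,u))$.

In total there are $O(N^2\log^2N)\le n^3$ entries and exits. Give them distinct $\ell$-bit addresses.

*The automaton.* Between blocks, $B_2$ stores a state $p$ of $A$, initially $q_0$, and accepts if $p$ is final.

To begin a block, it reads $xyxy$ for some letters $x\ne y$, stores $x$ and $y$, and sets a *debt* $\delta=R\mathbf 1_x+R\mathbf 1_y$. Within the block, bits are written as $xy$ or $yx$. To *supply* a vector $v$, it takes the componentwise minimum $v_0$ of $v$ and $\delta$, subtracts $v_0$ from $\delta$, and reads the sorted word with image $v-v_0$. It performs the following steps twice.

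1. Read the address of an entry $(g,v)$ of $p$, and supply $v$. Let $G_a$ be the graph containing $g$.
2. Read any word of $(a^{c(g)})^*$, followed by $yx$ if $a=x$, and by $xy$ otherwise.
3. Read the address of an exit $(q,v')$ of $g$, supply $v'$, and set $p=q$.

Finally it requires $\delta=0$. All steps are deterministic, because the terminating pair in step 2 does not begin with $a$.

*Correctness.* The opening word, the addresses and the terminating pairs contain exactly $2+2(2\ell+1)=R$ copies of each of $x$ and $y$. The same letters are omitted when the debt is paid. The image of the block read is therefore the sum of the entry vectors, the cycle vectors and the exit vectors. It belongs to $P(p,q)$, where $p$ and $q$ are the states stored before and after the block.

Conversely, let a block $ww'$ label a path of $A$. Choose $x,y$ occurring at least $R$ times in $w$. Lemma 3.6 supplies an entry, a number of cycles and an exit for each of the two pieces. In particular,
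$$\psi(w)=v+jc(g)\mathbf 1_a+v'.$$
If $jc(g)>0$, then $g$ has $a$-counter $R$, so $v[a]\ge R$. Thus in all cases $v+v'\succeq R\mathbf 1_x+R\mathbf 1_y$, and the debt is paid during the first piece. So $B_2$ can follow the block by reading a word with the same image.

*Size.* Storing $x$, $y$, $\delta$ and the current step costs a factor $O(R^2)$. Apart from this factor, the counts are as follows.

- Reading addresses takes $O(\ell)$ states per entry or exit, using a tree of address prefixes.
- Supplying an entry requires only $g$ and the unread vector. This takes $\sum_g(N\omega(g)+1)(R+1)^{m-1}$ states.
- Supplying an exit requires only $q$ and the unread vector. This takes $O(nNR^{m-1})$ states.
- Step 2 takes $O(\sum_g\omega(g))$ states.

The total is $O(N^2R^{m+1}\log^2N)=O(n^2\log^{3m+3}n)$.

*Unions.* The automaton $B_1$ dies on every word $xyxy$ with $x\neq y$, and $B_2$ dies on every other word of length four. So the reachable part of their product $B$ has at most $|B_1|+|B_2|+O(1)$ states. This proves the upper bound on $D$.

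Moreover, $B$ dies on all unary words longer than some bound $O(n^2\log n)$. Its product with the 1DFA for the unary accepted words therefore has at most $|B|+mU(n)+O(n^2\log n)$ reachable states. The inequality $U(n)\le D^*(n,m)$ is immediate. ∎

Since $U(n)$ is superpolynomial, $D^*(n,m)=\Theta(U(n))$ for every fixed $m$.

## 4 From CFGs to Parikh equivalent 1DFAs

All grammars below are in Chomsky normal form and have $h\ge2$ variables. We use two known conversions.

**Theorem 4.1.**

1. ([2]) *Every such grammar has a Parikh equivalent 1NFA with $\binom{2h+1}{h}=O(4^h)$ states, whatever the alphabet.*
2. ([8]) *Every such unary grammar has an equivalent 1DFA with fewer than $2^{h^2}$ states. For infinitely many $h$, some of them require $2^{\Omega(h^2)}$ states.*

**Theorem 4.2.** *Over any alphabet, every such grammar has a Parikh equivalent 1DFA with $2^{h^2+O(h^2/\log h)}$ states. The implied constant is absolute.*

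*Proof.* Merge letters produced by the same variables, so that $m\le2^h$. Take the 1NFA of Theorem 4.1(1), and apply Theorem 3.2 with $t=n$. Since $\kappa(n)=O(h/\log h)$, this covers the nonunary vectors with $2^{O(h^2/\log h)}$ states.

Deleting the productions for all letters but $a$ gives a grammar for the generated words in $a^*$. By Theorem 4.1(2), the unary words therefore have a 1DFA with at most $1+2^{h+h^2}$ states. Take the product of the two automata. ∎

By Theorem 4.1(2), the order $h^2$ of the exponent is optimal.

## 5 Conversions into Parikh equivalent 2DFAs

For fixed alphabets, Section 3.3 already gives the optimal exponent.

**Theorem 5.1.** *For every fixed $m$, the cost of converting $n$-state 1NFAs into Parikh equivalent 2DFAs lies between $\Omega(n^2)$ and $O(n^2\log^{3m+3}n)$.*

*Proof.* The 2DFA first checks whether its input is unary. If so, it runs the appropriate unary 2DFA of Theorem 2.1. Otherwise it runs the 1DFA of Theorem 3.7. The lower bound already holds for unary languages. ∎

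Over a large alphabet, a 2DFA can revisit letters instead of remembering them. We describe 2DFAs as procedures with a bounded number of memory bits. A step may depend arbitrarily on the memory and the scanned letter. A procedure with $\beta$ bits gives a 2DFA with $2^{O(\beta)}$ states.

Assume $m\le2^{n^2}$, and regard letters as strings of $n^2$ bits in lexicographic order. We use the notation of the proof of Theorem 3.2 with $t=n$, so that a message names a state.

A *test* receives states $p,q$ and a factor $z$ of the input with $O(\log n)$ runs and $\psi(z)\in\mathcal V$. It must satisfy two conditions:

- it answers yes only if $\psi(z)\in P(p,q)$;
- it answers yes whenever $\psi(z)$ is the image of a path from $p$ to $q$ whose label has at most $s$ runs.

**Lemma 5.2.** *If there is a test using $\beta\ge\log n$ bits, then $A$ has a Parikh equivalent 2DFA with $2^{O(\beta)}$ states.*

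*Proof.* If the whole input has at most $s$ runs and image in $\mathcal V$, the machine tests it with $q_0$ and each final state, and accepts on a positive answer.

Failing that, it parses the input into code words, starting with $p=q_0$. It tests each code word with $p$ and the state $q$ named by the header, and then sets $p=q$. It accepts if all tests succeed and the last state is final.

Every accepted word has its image in $\psi(L(A))$. The first stage accepts all words of $L(A)$ that are not rich. The second accepts the sequences of code words constructed in Theorem 3.2 for the rich ones.

It remains to implement the parsing with $O(\log n)$ bits. Adjacent letters can be compared bit by bit, by moving back and forth with a counter for the bit position. So the machine can detect the ends of runs, and can keep the number of the current run within the current code word. A code word has $O(\log n)$ runs, and the machine rejects if this bound is exceeded.

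The first two letters of a code word differ, and so do the last two. Run numbers therefore also locate both ends of the code word. The machine can now compare the letters of any two runs, again bit by bit. It *names* a letter by the number of the first run in which it occurs.

With these operations it can find the header and the frames, and compute the message, as $k!$ and $2^r$ are polynomial in $n$. For any named letter $a$ and any $c\le n$, it can compute $\min\{|z|_a,T\}$ and $|z|_a\bmod c$. In particular, it can check that $\psi(z)\in\mathcal V$. Each operation uses $O(\log n)$ bits. In the first stage, the endmarkers delimit the factor. ∎

The tests below use the same operations.

**Theorem 5.3.** *Over any alphabet, every $n$-state 1NFA has a Parikh equivalent 2DFA with $n^{O(\log\log n)}$ states. If $\mathsf{NL}\subseteq\mathsf L/\mathrm{poly}$, then $n^{O(1)}$ states suffice.*

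*Proof.* Let $v=\psi(z)$. The test tries all moduli $c_a\in[n]$ for the at most two large letters. For each choice, it searches a graph whose vertices are triples $(p',w,M)$. Here $p'\in Q$, the vector $w\preceq v$ has all components below $T$, and $M$ is a set of large letters. There are two kinds of edges:

- $(p',w,M)\to(q',w+x\mathbf 1_a,M)$, if $a^x$ labels a path from $p'$ to $q'$;
- $(p',w,M)\to(p',w,M\cup\{a\})$, if $a$ is large and $a^{c_a}$ labels a closed path at $p'$.

The source is $(p,0,\emptyset)$. A vertex $(q,w,M)$ is a target if $M$ contains all large letters, $w[a]\equiv v[a]\pmod{c_a}$ for these, and $w[a]=v[a]$ for the others.

If a target is reachable, inserting closed paths shows that $v\in P(p,q)$. Conversely, suppose $v$ is the image of a path from $p$ to $q$ with at most $s$ runs. By Lemma 2.2, for suitable moduli a target is reachable in at most $s+4$ steps.

A vertex takes $O(\log n)$ bits. Indeed, write the two exceptional components of $w$ in binary, and the others in unary with separators, in the order of their names. An edge is checked by visiting one occurrence of $a$. Savitch's recursion [9] for paths of length at most $s+4$ thus uses $O(\log n\log s)=O(\log n\log\log n)$ bits. Apply Lemma 5.2.

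If $\mathsf{NL}\subseteq\mathsf L/\mathrm{poly}$, directed reachability has branching programs of polynomial size. Running such a program on the graph above gives a test with $O(\log n)$ bits. ∎

A superpolynomial lower bound for this conversion would therefore separate $\mathsf L$ from $\mathsf{NL}$. Similar connections are known for ordinary equivalence on short inputs [3].

For grammars, the recursion can be avoided.

**Theorem 5.4.** *Over any alphabet, every grammar in Chomsky normal form with $h$ variables has a Parikh equivalent 2DFA with $2^{O(h)}$ states. The implied constant is absolute.*

*Proof.* Let $V$ be the set of variables, and put $\rho(a)=\{X\in V:X\to a\}$. After merging letters we may identify $a$ with $\rho(a)$, so a letter can be stored in $h$ bits.

Replace each production $X\to a$ by a production of a new terminal, called the *role* $X$. Let $A'$ be the 1NFA that Theorem 4.1(1) gives for this grammar. Obtain $A$ by replacing each transition on role $X$ by transitions on all letters $a$ with $X\in\rho(a)$. Then $A$ is Parikh equivalent to the original grammar, and $\log n=\Theta(h)$. By Lemma 5.2, it suffices to give a test with $O(h)$ bits.

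The test stores the two most frequent letters $a,b$ of $z$, omitting them as necessary if $z$ has fewer letters. The other occurrences are *light*, and there are at most $2E=O(h)$ of them.

It tries all moduli in $[n]$ for $a$ and $b$, and computes the class of $(|z|_a,|z|_b)$. It also tries all vectors $y\in\mathbb N^V$ whose sum is the number of light occurrences. There are $2^{O(h)}$ such vectors. It answers yes if, for some choice, both of the following conditions hold.

1. Each light occurrence of a letter $c$ can be assigned a role in $\rho(c)$, so that the assigned roles have image $y$.
2. For every $(x,x')$ in the class, some path of $A'$ from $p$ to $q$ has a label consisting, in any order, of $x$ roles from $\rho(a)$, $x'$ roles from $\rho(b)$, and further roles with image $y$.

Condition 2 depends only on the stored data, so it is built into the transition function. By Hall's theorem, condition 1 holds exactly when, for every $W\subseteq V$, the number of light occurrences whose letter $c$ satisfies $\rho(c)\subseteq W$ is at most $\sum_{X\in W}y[X]$. This is checked by enumerating $W$ and scanning $z$, with $O(h)$ bits.

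The two conditions imply $\psi(z)\in P(p,q)$. Conversely, take a path of $A$ from $p$ to $q$ with image $\psi(z)$ and at most $s$ runs. Let $y$ count the roles from which its light transitions arise. Then condition 1 holds. Lemma 2.2 changes only runs of $a$ and $b$, so its moduli satisfy condition 2. ∎

This bound is tight. The language $\{a^{2^{h-1}}\}$ has a grammar with $h$ variables, and a 2DFA for a finite unary language needs a number of states linear in the length of its longest word.

## 6 Conclusion

The cost of converting 1NFAs into Parikh equivalent 1DFAs is now known up to a polynomial for every alphabet size. Beyond the unary contribution, it is governed by the $k!$ orders in which $k$ letters can be read. For fixed alphabets the nonunary and two-way costs both have exponent 2. The two general bounds for grammars need no hypothesis on the alphabet.

Three gaps remain. For fixed alphabets, we have not determined the logarithmic factors in Theorems 3.7 and 5.1. For arbitrary alphabets, we do not know whether the two-way cost for 1NFAs is polynomial, although Theorem 5.3 shows that a negative answer would imply $\mathsf{NL}\not\subseteq\mathsf L/\mathrm{poly}$. Finally, for grammars generating no unary word, our alphabet-independent one-way bound is $2^{O(h^2/\log h)}$, while the lower bound of [5] is $2^{\Omega(h)}$.
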